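\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\nat}{{\rm($\natural$)}}
\newcommand{\shp}{{\rm($\sharp$)}}

\begin{document}

\title{Non-pointed Hopf domains of GK-dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hopf algebra domains of Gelfand-Kirillov dimension less than four
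that have a one-parameter subgroup acting by non-scalar operators on a
simple comodule. We prove that such a Hopf algebra is a standard or
Jordanian quantum $SL_2$ or $PSL_2$, or else is a finite module over the
coordinate ring of $PSL_2$. We also construct new non-pointed Hopf domains
of dimension three, some of which have $\Ext^1_H(k,k)=0$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A Hopf
algebra over $k$ without zero divisors is called a {\it Hopf domain}.
Goodearl and Zhang \cite{GZ,GZ2} classified the Hopf domains of
Gelfand-Kirillov dimension (GK-dimension) two that satisfy

\smallskip
{\it \nat: \; $\Ext^1_H(k,k)\neq 0$.}
\smallskip

\noindent
Wang, Zhang and Zhuang \cite{WZZ} found a further family for which \nat\
fails. All of these algebras are pointed. In dimension three the connected
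Hopf algebras are known \cite{Zh}, and the pointed case is an open project
\cite[Project 3.5]{BZ}.

Dimension three also brings the simple group $SL_2$ and its
quantizations, which are not pointed. The known characterizations of these
quantum groups start from a cosemisimple Hopf algebra that has the fusion
rules of $SL_2$ or $PSL_2$ \cite{Bi,Mr}. Our aim is to obtain them from
growth, with no assumption of cosemisimplicity or on the fusion rules. We
use the following non-pointed form of \nat.

\begin{enumerate}
\item[]
{\it \shp: \; There are a Hopf algebra map $\pi$ from $H$ to
$k[t^{\pm1}]$ ($t$ grouplike) or to $k[t]$ ($t$ primitive), and a simple
$H$-comodule $V$ with coefficient matrix $c$, such that $\pi(c)$ is not a
scalar matrix.}
\end{enumerate}

\noindent
If $H$ is affine, its characters form an algebraic group with Lie algebra
$\Ext^1_H(k,k)$. The identity component is generated by its additive and
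multiplicative one-parameter subgroups. So \shp\ says that $\Ext^1_H(k,k)$
acts by non-scalar operators on some simple comodule. The algebras in the
main theorem are recalled in Section 1.

\begin{theorem}\label{thm0.1}
Let $H$ be a Hopf domain with $\GKdim H<4$ that satisfies \shp. Then
exactly one of the following holds.
\begin{enumerate}
\item[(I)] $H$ is isomorphic to $\cO_p(SL_2)$ or $\cO_p(PSL_2)$, where $p$
is not a root of unity.
\item[(II)] $H$ is isomorphic to $\cO_J(SL_2)$ or $\cO_J(PSL_2)$.
\item[(III)] $H$ is a finitely generated left and right module over a Hopf
subalgebra isomorphic to $\cO(PSL_2)$.
\end{enumerate}
In particular, $H$ is affine and noetherian, and $\GKdim H=3$.
\end{theorem}

Thus the algebras in (I) and (II) are the only ones that satisfy no
polynomial identity. The difference between \shp\ and \nat\ comes down to
a question in lower dimension.

\begin{corollary}\label{cor0.2}
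Let $H$ be an affine non-pointed Hopf domain with $\GKdim H<4$ that
satisfies \nat. If all Hopf subalgebras of $H$ of GK-dimension less than
three are pointed, then $H$ is as in Theorem \ref{thm0.1}.
\end{corollary}

Class (III) contains more than the quantum groups at roots of unity. The
next result is a non-pointed counterpart of the constructions in
\cite{GZ,WZZ}.

\begin{theorem}\label{thm0.3}
Let $\ell_1,\dots,\ell_r>1$ be pairwise coprime odd integers, let $p_i$ be
a primitive $\ell_i$th root of unity, and let $T_1,\dots,T_r$ be maximal
tori of $SL_2$. These data give a non-pointed Hopf domain $H$ in class
{\rm(III)} that contains every $\cO_{p_i}(SL_2)$ as a Hopf subalgebra.
If the $T_i$ are all equal, then $H$ satisfies \shp. Otherwise
$\Ext^1_H(k,k)=0$.
\end{theorem}

Two things are not achieved here. We do not remove the hypothesis \shp,
and we do not reduce class (III) to an explicit list.

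The proof uses $\pi$ to build a $\bZ^3$-valued valuation on $H$. The growth
bound forces its leaves to be one-dimensional, and this yields a theory of
highest weights. A quantum Wronskian then either determines the simple
comodules or produces a Frobenius subalgebra. The valuation is modelled on
Popov's horospherical contraction \cite{Po} and on the valuations used for
Newton-Okounkov bodies \cite{KK}. The use of the Wronskian follows the
theory of generic order sequences on curves \cite{SV}.

\section{Review and new examples}

This section collects the known facts that we need and then proves
Theorem \ref{thm0.3}.

\subsection{Conventions}
Comodules are right comodules, and are finite dimensional unless they are
given as coideals of $H$. A comodule $X$ with basis $\{v_i\}$ has a
coefficient matrix $c=(c_{ij})$, defined by
$v_j\mapsto\sum_i v_i\otimes c_{ij}$. The entries of $c$ span a
subcoalgebra $C_X$, and they are linearly independent if $X$ is simple.
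We write $\xi cv\in C_X$ for the coefficient given by a row vector $\xi$
and a column vector $v$. We use the following facts.

\begin{enumerate}
\item[(F1)] A domain of GK-dimension less than two is commutative
\cite[Lemma 4.5]{GZ}.
\item[(F2)] A domain $A$ of finite GK-dimension has a quotient division
ring, and it has a graded quotient ring if it is $\bZ^n$-graded. Its proper
factor rings have GK-dimension at most $\GKdim A-1$. See
\cite[Chapters 3 and 4]{KL}.
\item[(F3)] A Hopf domain of finite GK-dimension has bijective antipode
\cite[Theorem A]{Sk}. Hence $H^{\rm cop}$ is a Hopf algebra, and duals of
simple comodules are simple.
\item[(F4)] Nonzero finite dimensional subspaces $U,W$ of a domain satisfy
$\dim UW\geq\dim U+\dim W-1$. Indeed, the kernel of $U\otimes W\to UW$
misses the Segre variety.
\end{enumerate}

\subsection{Quantum $SL_2$ and $PSL_2$}
For $E\in GL_2(k)$ let $\mathcal B(E)$ be the Hopf algebra generated by the
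entries of a $2\times2$ coefficient matrix $u$ subject to
$$E^{-1}u^{t}Eu=1=uE^{-1}u^{t}E;$$
see \cite{DL,Bi}. It depends only on the congruence class of $E$. The
classes are represented by
$$E_p=\begin{pmatrix}0&1\\-p^{-1}&0\end{pmatrix}\quad(p\in k^\times)
\qquad\text{and}\qquad E_J=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.$$
These give the standard quantum group $\cO_p(SL_2)$ and the Jordanian one
$\cO_J(SL_2)$. The even parts $\mathcal B(E)_0$ are denoted by
$\cO_p(PSL_2)$ and $\cO_J(PSL_2)$. All are affine noetherian domains of
GK-dimension three. Those in Theorem \ref{thm0.1}(I,II) are not PI.

\begin{lemma}\label{lem1.1}
Let $F\in GL_2(k)$ and put $\varphi(x)=\tr(Fx)$. For a suitable $E$,
$\mathcal B(E)_0$ is the universal Hopf algebra over which $M_2(k)$ is a
comodule algebra with $\varphi$ colinear. One can take $E=E_J$ if $F$ is
not diagonalizable, $E=E_1$ if $F$ is scalar, and $E=E_p$ with $p^2\neq1$
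otherwise.
\end{lemma}

\begin{proof}
This is known, compare \cite{Mr}, and we recall the reason. Let $U=k^2$.
Contracting the two middle factors with $E$ makes $U\otimes U$ into
$M_2(k)$. The form $E$ itself is then a functional $\tr(F_E\,\cdot)$, with
$F_E$ conjugate to $E^{-1}E^t$. Every $F$ is conjugate to a multiple of
such an $F_E$, with $E$ as stated.

By its presentation, $\mathcal B(E)$ is the coend of the functor that $E$
defines on Temperley-Lieb diagrams. So $\mathcal B(E)_0$ is the coend of
its restriction to the even objects. The even diagrams are generated by
the product and unit of $U\otimes U$, the functional $\varphi$, and the
inverse of the form $\varphi(xy)$. The last map is colinear whenever the
others are.
\end{proof}

In particular, the characters of $\mathcal B(E)_0$ are the automorphisms of
$M_2(k)$ that fix $F$.

\subsection{The new examples}
Let $p$ be a primitive $\ell$th root of unity, with $\ell>1$ odd. Then
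$\cO_p(SL_2)$ is free of rank $\ell^3$ over a central Hopf subalgebra
$Z\cong\cO(SL_2)$ \cite[Part III]{BG}. Its characters form a
one-dimensional torus, which maps onto the diagonal torus of $SL_2$ with
finite kernel. Composing the embedding of $Z$ with a conjugation, we can
replace the diagonal torus by any maximal torus.

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Embed $Z$ in $H_i=\cO_{p_i}(SL_2)$ so that the characters of $H_i$ restrict
to $T_i$, and put
$$H=H_1\otimes_Z\cdots\otimes_Z H_r.$$
This is a quotient Hopf algebra of $H_1\otimes\cdots\otimes H_r$. It is
free of finite rank over $Z$ and contains every $H_i$. So it is not
pointed and it satisfies (III).

Let $K$ be the fraction field of $Z$. Each $H_i\otimes_ZK$ is a division
ring of dimension $\ell_i^3$ over $K$. The dimension of a simple module
over $H\otimes_ZK$ is therefore divisible by every $\ell_i^3$, and so by
their product. That product is the dimension of $H\otimes_ZK$. Hence this
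algebra is a division ring, and $H$ is a domain.

The character group of $H$ maps onto $\bigcap_iT_i$ with finite kernel. If
the $T_i$ are equal, it contains a torus that acts by non-scalars on the
two-dimensional simple $Z$-comodule. Otherwise it is finite, and its Lie
algebra $\Ext^1_H(k,k)$ is zero.
\end{proof}

These algebras are not isomorphic to any $\cO_p(SL_2)$ or $\cO_p(PSL_2)$
when $r\geq2$, because they have at least $r+1$ simple comodules of
dimension two.

\section{A valuation with one-dimensional leaves}

In Sections 2--4, $H$ is a Hopf domain with $\GKdim H<4$, and $\pi$ and $V$
are as in \shp. We write $Q$ for the quotient division ring of $H$.

In the {\it multiplicative case}, $\pi$ maps to $k[t^{\pm1}]$. Every
comodule is then graded by {\it weights}. The left and right coactions of
$k[t^{\pm1}]$ give an algebra grading $H=\bigoplus H_{m,n}$ by left weight
$m$ and right weight $n$. Let $\mu>\mu'$ be the highest and lowest weights
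of $V$. After replacing $t$ by $t^{-1}$ if necessary, we assume $\mu>0$.

In the {\it additive case}, $\pi$ maps to $k[t]$. On each comodule
$\pi(c)=\exp(tN)$ with $N$ nilpotent. There are commuting locally nilpotent
derivations $\partial_l,\partial_r$ of $H$ with $\partial_lc=Nc$ and
$\partial_rc=cN$. Let $\mu>0$ be maximal such that $N^\mu\neq0$ on $V$, and
put $\mu'=0$.

\begin{lemma}\label{lem2.1}
The algebra $H\otimes H$ is a domain.
\end{lemma}

\begin{proof}
In the multiplicative case put $A=H_{0,0}$. The coefficients of $V$ and
$V^*$ show that the support of the grading contains $\pm(\mu,\mu)$,
$(\mu,\mu')$ and $(\mu',\mu)$. The support is thus a submonoid of $\bZ^2$
that spans the plane as a cone, so it is a group of rank two. Choose
homogeneous $x,y\ne0$ of independent degrees. The sum of the spaces
$x^iy^jA$ is direct, so $\GKdim A\leq\GKdim H-2<2$. By (F1), $A$ is
commutative, and hence $A\otimes A$ is a domain.

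If $H\otimes H$ had zero divisors, there would be nonzero homogeneous $w,w'$
with $ww'=0$. Multiplication by a nonzero pure tensor is injective.
Multiplying $w$ on the left and $w'$ on the right by homogeneous pure
tensors of the opposite degrees gives zero divisors in $A\otimes A$, a
contradiction.

In the additive case put $A=\ker\partial_l\cap\ker\partial_r$. The map
$\exp(t'\partial_l+t''\partial_r)$ embeds $H$ in $H[t',t'']$, and the
leading coefficients for the lexicographic order lie in $A$. The space
$C_V$ contains elements $x,y$ with leading exponents $(\mu,0)$ and
$(0,\mu)$. As before, the sum of the $x^iy^jA$ is direct and $A$ is
commutative. The four derivations on $H\otimes H$ give leading coefficients
in the domain $A\otimes A$, and the assertion follows.
\end{proof}

Consider the injective algebra map
$$\Phi(h)=\sum (h_2\otimes h_4)\,\pi(h_3)(t)\,\pi(h_1)(t')\,\pi(h_5)(t'')$$
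from $H$ to the Laurent polynomials in $t,t',t''$ over $H\otimes H$. Order
the monomials lexicographically, with $t$ first. For $h\neq0$ let
$\deg h\in\bZ^3$ be the leading exponent of $\Phi(h)$, and let
$\ini(h)\in H\otimes H$ be the leading coefficient. By Lemma \ref{lem2.1},
$\deg$ is additive and $\ini$ is multiplicative.

Let $\nu(h)$ be the first coordinate of $\deg h$. It is the degree in $t$
of $\sum h_1\otimes\pi(h_2)\otimes h_3$. Hence
$$H_{\leq n}=\{h: \nu(h)\leq n\}\cup\{0\}$$
is the largest subcoalgebra on which $\pi$ has degree at most $n$. For a
comodule $X$ let $\nu(X)$ be the degree of $\pi(c)$. Then
$C_X\subseteq H_{\leq\nu(X)}$.

Suppose $X$ is simple and $\xi,v\neq0$. Let $\bar\xi$, $\Lambda$, $\bar v$
be the leading coefficients of $\xi\pi(c)$, $\pi(c)$, $\pi(c)v$. The
$c_{ij}$ are linearly independent, so
\begin{equation}\label{I2.1}\tag{I2.1}
\begin{aligned}
\deg(\xi cv)&=(\nu(X),\ \deg\xi\pi(c),\ \deg\pi(c)v),\\
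\ini(\xi cv)&=\bar\xi\,(c\otimes1)\,\Lambda\,(1\otimes c)\,\bar v .
\end{aligned}
\end{equation}
In particular $C_V$ contains elements $x_1,x_2,x_3$ of the linearly
independent degrees $(\mu,\mu,\mu)$, $(\mu,\mu',\mu)$, $(\mu,\mu,\mu')$.
It follows that $\GKdim H\geq3$.

The next proposition is the key use of the upper bound on $\GKdim H$.

\begin{proposition}\label{prop2.2}
If $\deg h=\deg h'$, then $\ini(h)$ and $\ini(h')$ are proportional.
\end{proposition}

\begin{proof}
Suppose they are not. By (F4), the $n$th power of $k\ini(h)+k\ini(h')$ has
dimension at least $n+1$. So there are $n+1$ products $w$ of $n$ factors
from $\{h,h'\}$ for which the $\ini(w)$ are linearly independent. These
products all have the same degree. The elements $x_1^ix_2^jx_3^lw$ with
$0\leq i,j,l<n$ are then linearly independent. There are more than $n^4$
of them, and each is a word of length at most $4n$ in five fixed elements.
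This contradicts $\GKdim H<4$.
\end{proof}

The goal of the next two sections is the following property.

\begin{definition}\label{def2.3}
We say that $H$ is {\it of standard type} if the following hold.
\begin{enumerate}
\item[(a)] $H$ is cosemisimple. Its simple comodules $X_n$ have dimension
$n+1$, are indexed by $\bN$ or by $2\bN$, and multiply by the
Clebsch-Gordan rule.
\item[(b)] There are $y,z\in Q^\times$, with $z\notin k$ and
$y^{-1}zy\in kz+k$, such that $ky+kyz+kyz^2$ is a right coideal of $H$
isomorphic to $X_2$.
\end{enumerate}
\end{definition}

\section{Analysis in the additive case}

\begin{proposition}\label{prop3.1}
In the additive case $H$ is of standard type.
\end{proposition}

\begin{proof}
Let $X$ be simple with $\nu(X)=n$, and fix $\xi\neq0$ with $\xi N=0$. By
\eqref{I2.1}, the elements $\xi cv$ with $0\neq v\in\ker N$ all have degree
$(n,0,0)$, and $\ini(\xi cv)$ is an injective linear function of $v$.
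Proposition \ref{prop2.2} gives $\dim\ker N=1$. So $N$ is a single Jordan
block on $X$, and $\dim X=n+1$. Also $N^n$ is a multiple of $v\xi$, so
$\ini(\xi cv)$ is a multiple of $\xi cv\otimes\xi cv$. Let $y_0$ be this
element $\xi cv$ for $X=V$.

Every degree $(n,i,j)$ satisfies $0\leq i,j\leq n$. By Proposition
\ref{prop2.2}, the space $M_n=H_{\leq n}/H_{\leq n-1}$ has dimension at
most $(n+1)^2$. We claim that if $M_n\neq0$, then some simple comodule $X$
has $\nu(X)=n$.

Taking the coefficient of $t^n$ in $\sum h_1\otimes\pi(h_2)\otimes h_3$
embeds $M_n$ in $H_{\leq n}\otimes H_{\leq n}$ as a bicomodule. Choose a
simple $X$ that occurs in the socle of $M_n$ as a right comodule. The
$X$-isotypic part of that socle lies in $H\otimes C_X$, and it is stable
under $\partial_l\otimes1$ and $1\otimes\partial_r$. So it contains an
element $m\neq0$ killed by both operators. Then $m=\ini(h)$ for some $h$ of
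degree $(n,0,0)$. By Proposition \ref{prop2.2}, $m^\mu$ is proportional to
$y_0^n\otimes y_0^n$. On the other hand
$m^\mu\in H\otimes H_{\leq\mu\nu(X)}$. Since $\nu(y_0^n)=n\mu$, we get
$\nu(X)\geq n$. The reverse inequality is clear, and the claim is proved.

For this $X$, the simple subcoalgebra $C_X$ has dimension $(n+1)^2$ and
meets $H_{\leq n-1}$ in zero. Thus $H_{\leq n}=H_{\leq n-1}\oplus C_X$. So
$H$ is cosemisimple, with at most one simple comodule $X_n$ for each $n$.
The decomposition of a tensor product of Jordan blocks gives the
Clebsch-Gordan rule. This rule forces the set of indices to be $\bN$ or
$2\bN$. We have proved Definition \ref{def2.3}(a).

Let $R_n=C_{X_n}\cap\ker\partial_l$, a right coideal isomorphic to $X_n$.
It is the row of coefficients given by a row vector $\xi$ in the row space
of $N^n$. On $X_2\otimes X_2$ the vector $\xi\otimes\xi$ lies in the row
space of $N^4$, so it vanishes on the summands $X_0$ and $X_2$. Hence
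$R_2R_2=R_4$.

Extend $\partial_r$ to $Q$. Choose a basis $y,yz,yz_2$ of $R_2$ with
$\partial_ry=0$, $\partial_rz=1$ and $\partial_rz_2=z$. The kernel of
$\partial_r$ on $y^{-2}R_4$ is $k$. This space contains $z$, $y^{-1}zy$,
$z_2$ and $(y^{-1}zy)z$. Since $\partial_r$ kills $y^{-1}zy-z$, we have
$y^{-1}zy\in z+k$. Hence $z^2\in y^{-2}R_4$. Since $\partial_r$ kills
$z^2-2z_2$, this element lies in $k$. This proves
Definition \ref{def2.3}(b).
\end{proof}

\section{Analysis in the multiplicative case}

Here the outcome depends on two scalars $q$ and $q'$, which describe how
the highest weight coefficients commute.

\subsection{Highest weights}
In this case $\nu(X)$ is the highest weight of $X$. Put
$$P_n=H_{\leq n}\cap\bigoplus_jH_{n,j},\qquad
\Gamma=\{n: P_n\neq0\}.$$
Each $P_n$ is a right coideal, and $P=\bigoplus P_n$ is a subalgebra. If
$\nu(X)\leq n$ and $\xi$ is a linear form on $X$ that vanishes on all
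weight spaces except that of weight $n$, then
\begin{equation}\label{I4.1}\tag{I4.1}
v\longmapsto\xi cv\quad\text{is a comodule map } X\to P_n .
\end{equation}

\begin{lemma}\label{lem4.1}
Let $n\in\Gamma$.
\begin{enumerate}
\item[(a)] The weight spaces of $P_n$ have dimension at most one.
\item[(b)] There is a unique $a_n\in P_n\cap H_{n,n}$ with
$\epsilon(a_n)=1$. It generates the unique simple subcomodule $L_n$ of
$P_n$. Every simple comodule of highest weight $n$ is isomorphic to $L_n$.
\item[(c)] We have $n\geq0$. The lowest weight of $L_n$ is $-n$, and
$L_n^*\cong L_n$. All weights of $H_{\leq n}$ lie in $[-n,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nonzero $x\in P_n\cap H_{n,j}$ has degree $(n,n,j)$, and
$(\epsilon\otimes1)\ini(x)=x$. Apply Proposition \ref{prop2.2}.

(b) The counit is nonzero on every nonzero right coideal, and it vanishes
on $H_{n,j}$ for $j\neq n$. So every nonzero subcomodule of $P_n$ contains
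$a_n$. The last assertion follows from \eqref{I4.1}.

(c) Let $b(n)$ be the lowest weight of $L_n$. It is the lowest right weight
that occurs in the first tensor factor of $\Delta(a_n)$. Since
$a_na_m=a_{n+m}$, Lemma \ref{lem2.1} shows that $b$ is additive. Hence
$b(n)=\theta n$ with $\theta=\mu'/\mu<1$, and $b(n)\leq n$ gives $n\geq0$.
The simple comodule $V^*$ has highest weight $-\theta\mu$ and lowest weight
$-\mu$. So $\theta^2=1$, and thus $\theta=-1$. The rest follows from (b) by
looking at composition factors.
\end{proof}

By (a), the nonzero homogeneous elements of $P$ commute up to scalars.
Inverting them gives a quantum torus $\bT\subseteq Q$. Divide all weights
by $\gcd\Gamma$. Then
$$\bT=\bigoplus_{n,j\in\bZ}k\,a^nz^j,\qquad za=q\,az,$$
where $a^n=a_n$ for $n\in\Gamma$, and $z$ has bidegree $(0,-e)$ for a
positive rational number $e$. A subcomodule of $P_n$ has a basis of
monomials $a^nz^j$ with $j\geq0$. We call these $j$ its {\it exponents}.
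The exponents of all the $P_n$ form a submonoid $\cS\subseteq\bN$ that
generates $\bZ$. Let $s$ be the least positive element of $\cS$.

The same construction for $H^{\rm cop}$ gives an algebra $P'$, with
components $P'_n=H_{\leq n}\cap\bigoplus_iH_{i,n}$. It also gives a quantum
torus $\bT'$, generated by the same $a$ and an element $z'$ with
$z'a=q'az'$.

\subsection{The Wronskian}
Let $Q_{\rm gr}$ be the graded quotient ring of $H$. Complete
$Q_{\rm gr}\otimes Q$ by allowing infinite sums in which the right weight
of the first factor tends to $-\infty$. For $0\neq x\in P_n$, the leading
term $a^n\otimes x$ of $\Delta(x)$ is invertible. So $\Delta|_P$ extends to
an algebra map $\delta$ from $\bT$ to this completion. For
$x\in a^nk[z^{\pm1}]$ it has the form
$$\delta(x)=\sum_{j\in\cS}a^nz^j\otimes x^{(j)},\qquad x^{(0)}=x .$$
Put $D(x)=x^{(s)}\in Q_{\rm gr}$. The minimality of $s$ gives
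\begin{equation}\label{I4.2}\tag{I4.2}
D(xx')=xD(x')+q^{sm}D(x)x'\qquad\text{for } x'\in a^mk[z^{\pm1}].
\end{equation}

\begin{lemma}\label{lem4.2}
The number $es$ is an integer. Put $\rho=q^{-es}$ and
$[j]=(\rho^j-1)/(\rho-1)$, with $[j]=j$ if $\rho=1$.
\begin{enumerate}
\item[(a)] There is $\gamma\in k^\times$ such that
$D(z^j)=\gamma[j]a^{-es}z^{j-s}$ for all $j\in\bZ$. Moreover $[s]\neq0$.
\item[(b)] If $j\in\cS$ and $[j]\neq0$, then $j-s\in\cS$.
\item[(c)] If $s$ is not an exponent of $L_n$, then $[j]=0$ for every
exponent $j$ of $L_n$.
\item[(d)] For $f\in k[z^{\pm1}]$ we have
$\delta(Df)=(D\otimes1)\delta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be an exponent of $P_n$, and put $y=a^n$ and $x=a^nz^j$. Then
$x\otimes y-q^{nj}y\otimes x$ lies in the kernel of the multiplication map
$P_n\otimes P_n\to H$. This kernel is a subcomodule that has no vector of
weight $2n$. So its highest weight is at most $2n-es$. Apply \eqref{I4.1}
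to it, using the linear form dual to $a^nz^s\otimes a^n$ (or zero, if $s$
is not an exponent of $P_n$). We obtain
$$W:=D(x)y-q^{nj}D(y)x\in P_{2n-es}.$$
On the other hand, \eqref{I4.2} applied to $x=yz^j$ gives
\begin{equation}\label{I4.3}\tag{I4.3}
W=y\,D(z^j)\,y .
\end{equation}

Take first $j=s$. The counit axiom gives $\epsilon(D(x))=1$, and
$\epsilon(x)=0$. So $\epsilon(W)=1$. Thus $D(z^s)\neq0$ and
$2n-es\in\Gamma$, so that $es\in\bZ$.

For general $j$, the bidegree of $W$ shows that it is a multiple of
$a^{2n-es}z^{j-s}$, and that it is zero unless $j-s\in\cS$. Hence
$D(z^j)\in k\,a^{-es}z^{j-s}$ for all $j\in\cS$. Since $D$ is a derivation
on $k[z^{\pm1}]$ and $\cS$ generates $\bZ$, the same holds for $j=1$. Now
(a) follows from the Leibniz rule, and (b) follows from (a).

Under the hypothesis of (c), $D$ vanishes on $L_n$. So $W=0$ whenever $j$
is an exponent of $L_n$, and (c) follows from \eqref{I4.3}.

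It remains to prove (d). Coassociativity gives
$\Delta D=(D\otimes1)\Delta$ on $P_n$. Therefore
$$\Delta(W)=\big((D\otimes1)\delta(x)\big)\delta(y)
-q^{nj}\big((D\otimes1)\delta(y)\big)\delta(x).$$
The operator $D\otimes1$ also satisfies \eqref{I4.2}. The computation that
gave \eqref{I4.3} turns the right side into
$\delta(y)\big((D\otimes1)\delta(z^j)\big)\delta(y)$. By \eqref{I4.3}, the
left side is $\delta(y)\,\delta(Dz^j)\,\delta(y)$. So (d) holds for $f=z^j$
with $j\in\cS$. Both sides of (d) are derivations along $\delta$, so it
holds for all $f$.
\end{proof}

\subsection{The two alternatives}

\begin{proposition}\label{prop4.3}
If $\rho=1$, or if $q$ is not a root of unity, then $H$ is of standard
type. In both cases $s=1$, and $P_e=ka^e+ka^ez+ka^ez^2$ is a copy of $X_2$.
\end{proposition}

\begin{proof}
Here $[j]\neq0$ for $j\neq0$. Lemma \ref{lem4.2}(b) gives $\cS=s\bN$, so
$s=1$.

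The {\it order} of a nonzero series $\sum_{j\geq0}a^nz^j\otimes w_j$ is the
least $j$ with $w_j\neq0$. Let $n\in\bZ$, and let
$X\subseteq a^nk[z^{\pm1}]$ be spanned by $r$ monomials. We claim that the
right $Q$-space $\delta(X)(1\otimes Q)$ contains elements of each of the
orders $0,\dots,r-1$.

We use induction on $r$. Let $y\in X$ be a monomial. Left multiplication by
$\delta(y)^{-1}$ preserves orders, so we may replace $X$ by $y^{-1}X$.
Thus $1\in X\subseteq k[z^{\pm1}]$, and the order $0$ occurs. The space
$D(X)$ is spanned by $r-1$ monomials. Let $0\leq j\leq r-2$. By induction
and Lemma \ref{lem4.2}(d), there is $G\in\delta(X)(1\otimes Q)$ such that
$(D\otimes1)G$ has order $j$. By Lemma \ref{lem4.2}(a), subtracting the
constant term from $G$ leaves an element of order $j+1$. This proves the
claim.

Apply the claim to $X=L_n$. Since $\delta(L_n)\subseteq L_n\otimes H$, all
the orders that occur are exponents of $L_n$. So the exponents of $L_n$ are
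$0,\dots,\dim L_n-1$. By Lemma \ref{lem4.1}(c), the weights of $L_n$ are
$n,n-e,\dots,-n$. Lemma \ref{lem4.1}(a,c) now gives $P_n=L_n$.

Let $0\to L_n\to Y\to L_m\to0$ be an extension. If $m\leq n$, then
\eqref{I4.1} provides a map $Y\to P_n=L_n$ that is nonzero on $L_n$, and so
the extension splits. If $m>n$, we apply this to the dual extension. Hence
$H$ is cosemisimple.

Put $X_{2n/e}=L_n$. Comparing weights gives the Clebsch-Gordan rule, and
therefore the set of indices is $\bN$ or $2\bN$. Finally $X_2=P_e$, so
Definition \ref{def2.3}(b) holds with $y=a^e$.
\end{proof}

\begin{proposition}\label{prop4.4}
Suppose that $q$ and $q'$ are roots of unity and that $\rho$ has order
$\ell>1$. Then there is a positive $n\in\Gamma$ such that all exponents of
$L_n$ are divisible by $\ell$.
\end{proposition}

\begin{proof}
The comodule $L_n$ is spanned by the first tensor factors of $\Delta(a^n)$.
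By Lemma \ref{lem4.2}(c), it suffices to find a positive $n\in\Gamma$ with
$D(a^n)=0$.

For $n\in\Gamma$ the coefficients $(a^n)^{(j)}$ lie in $P'_n$. Hence
$$\delta(a)=(a\otimes a)\,\alpha,\qquad
\alpha=\sum_{j\in\cS}z^j\otimes\alpha_j,$$
where $\alpha_0=1$ and $\alpha_j\in\bT'$ has bidegree $(-ej,0)$. Put
$\beta=\alpha_s$. If $\beta=0$ we are done, so assume $\beta\neq0$. Then
$\beta$ is a monomial in $z'$. Thus $\alpha_{2s}\in k\beta^2$, and
$a^{-1}\beta a=\kappa\beta$ for a root of unity $\kappa$. Put
$\tau=q^s\kappa$. For $n>0$ we have
$$D(a^n)=(1+\tau+\cdots+\tau^{n-1})\,a^n\beta .$$
If $\tau\neq1$, any positive $n\in\Gamma$ divisible by the order of $\tau$
will do. We now assume $\tau=1$ and derive a contradiction.

Put $f=z^s$ and $f_j=f^{(j)}$. Then $f_0=f$, and $f_s$ is a nonzero
multiple of $a^{-es}$. Applying $\delta$ to $fa=q^saf$ gives
$$\Big(\sum_jq^jz^j\otimes a^{-1}f_ja\Big)\alpha
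=q^s\,\alpha\Big(\sum_jz^j\otimes f_j\Big).$$
The coefficient of $z^s$ shows that $f$ commutes with $\beta$, and so with
$\alpha_{2s}$. The coefficient of $z^{2s}$ then reads
\begin{equation}\label{I4.4}\tag{I4.4}
q^sa^{-1}f_{2s}a-f_{2s}=\beta f_s-f_s\beta .
\end{equation}

Next we use $(D\otimes1)\delta(f)=\delta(f_s)$. We have
$D(z^{2s})=(1+\rho^s)f_sz^s$. Since $\tau=1$, we also have
$$\delta(a^{-es})=(a\otimes a)^{-es}(1-es\,z^s\otimes\beta+\cdots).$$
Comparing the terms with first factor $a^{-es}z^s$ gives
$$(1+\rho^s)f_{2s}=-es\,a^{-es}\beta .$$
So $f_{2s}$ is a multiple of $a^{-es}\beta$, and the left side of
\eqref{I4.4} equals $(\tau-1)f_{2s}=0$. Hence $\beta$ commutes with
$a^{es}$, which means $\kappa^{es}=1$. As $\kappa=q^{-s}$, we get
$\rho^s=1$. Since $\rho\neq1$, this gives $[s]=0$, contrary to
Lemma \ref{lem4.2}(a).
\end{proof}

\section{Proof of Theorem \ref{thm0.1} and Corollary \ref{cor0.2}}

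We first identify the algebras of standard type, and then treat roots of
unity by descent. The hypotheses of Section 2 remain in force until the
proof of Corollary \ref{cor0.2}.

\begin{proposition}\label{prop5.1}
Suppose $H$ is of standard type. If the set of indices is $\bN$, then
$H\cong\mathcal B(E)$ for some $E$. If it is $2\bN$, then
$H\cong\mathcal B(E)_0$ for some $E$.
\end{proposition}

\begin{proof}
Since $\GKdim H\geq3$, by (F2) it suffices to find a surjective Hopf
algebra map onto $H$ from the stated algebra.

In the first case $X_1$ is self-dual and $C_{X_1}$ generates $H$. An
invariant bilinear form $E$ on $X_1$ gives the surjection
$\mathcal B(E)\to H$.

In the second case let $R\cong X_2$ be the coideal in
Definition \ref{def2.3}(b). Then $R^n$ has basis $y^nz^j$ with
$0\leq j\leq2n$. Take a square root of the affine substitution
$z\mapsto y^{-1}zy$. This shows that the graded algebra
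$\bigoplus_{n}R^n$ is the second Veronese subalgebra of a quantum or Jordan
plane $T(U)/(r)$. Here $\dim U=2$, and $r=\sum r_1\otimes r_2$ is a
nondegenerate tensor. The plane and its Veronese subalgebra are Koszul
\cite[Chapters 2 and 3]{PP}.

Let $K$ be the kernel of $R\otimes R\to R^2$. By the Clebsch-Gordan rule,
$K\cong k\oplus X_2$. Consider the subcomodule
$$K_4=(K\otimes K)\cap(R\otimes K\otimes R)\subseteq R^{\otimes4}.$$
The Koszul dual of $\bigoplus R^n$ has Hilbert series $(1+t)^2/(1-t)$, so
$\dim K_4=4$. Define
$$\iota:U\otimes U\to K,\qquad
\iota(u\otimes u')=\sum ur_1\otimes r_2u' .$$
Inside $U^{\otimes4}$, the space $U\otimes r\otimes U$ meets each of
$r\otimes U\otimes U$ and $U\otimes U\otimes r$ in zero. By Koszul
distributivity it meets their sum in zero. So $\iota$ is injective, hence
bijective. The elements
$\sum\iota(u\otimes r_1)\otimes\iota(r_2\otimes u')$ lie in $K_4$ and span
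a space of dimension four. Therefore the inclusion
$K_4\subseteq K\otimes K$ is the comultiplication of a $2\times2$ matrix
coalgebra. Dually, there are identifications of $K^*$ and $K_4^*$ with
$M_2(k)$ under which matrix multiplication $K^*\otimes K^*\to K_4^*$ is a
comodule map.

Let $w\in K^*$ be a nonzero coinvariant. Left and right multiplication by
$w$ are comodule maps $K^*\to K_4^*$. Since $K^*\cong k\oplus X_2$ has no
two-dimensional quotient, $w$ is an invertible matrix. So $x\mapsto wxw^{-1}$
is a comodule automorphism of $K^*$, and the product
$$x\circ x'=w^{-1}(wxw^{-1})x'=xw^{-1}x'$$
is a comodule map $K^*\otimes K^*\to K^*$. It makes $K^*$ a comodule
algebra with unit $w$, isomorphic to $M_2(k)$.

Let $\varphi$ be the projection of $K^*$ onto its trivial summand. The
radical of the form $\varphi(x\circ x')$ is a proper one-sided ideal, so it
has dimension $0$ or $2$. It is also a subcomodule, so it is zero. Thus
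$\varphi=\tr(F\,\cdot)$ with $F$ invertible. Lemma \ref{lem1.1} gives a map
$\mathcal B(E)_0\to H$, which is onto because $C_{X_2}$ generates $H$.
\end{proof}

\begin{proposition}\label{prop5.2}
In the multiplicative case, suppose $q$ and $q'$ are roots of unity. Then
$H$ is in class {\rm(III)}.
\end{proposition}

\begin{proof}
Suppose first that $\rho$ has order $\ell>1$. Take $L_n$ as in Proposition
\ref{prop4.4}. It is self-dual, so $C_{L_n}$ generates a Hopf subalgebra
$H^\flat$, and this subalgebra satisfies \shp\ for the same $\pi$. The left
and right weights of a homogeneous element of $H^\flat$ are congruent
modulo $\ell e$. So the quantum torus of $H^\flat$ is generated by a power
of $a$ and a power of $z^\ell$. Its scalar $q$ is thus a power of $q^\ell$.
This has smaller order than $q$, because $\ell$ divides the order of $q$.
The scalar $q'$ of $H^\flat$ is still a root of unity. Repeating the step,
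we reach a Hopf subalgebra for which $\rho=1$.

That subalgebra is of standard type by Proposition \ref{prop4.3}. Its
coideal $P_e\cong X_2$ consists of commuting elements, since $q^e=1$. Let
$Z$ be the Hopf subalgebra generated by $C_{X_2}$. It is of standard type
with indices $2\bN$. By the proof of Proposition \ref{prop5.1},
$Z\cong\mathcal B(E)_0$ is the universal Hopf algebra attached to some $F$.

The map $\pi$ gives a nontrivial torus that centralizes $F$, so $F$ is
diagonalizable. Suppose $F$ is not scalar. Then $Z\cong\cO_p(PSL_2)$ with
$p^2\neq1$, and the torus is the diagonal one. In that case $P_e$ is
spanned by $u_{i1}^2$, $u_{i1}u_{i2}$ and $u_{i2}^2$ for some $i$, and these
elements do not commute. Therefore $F$ is scalar and $Z\cong\cO(PSL_2)$.

It remains to show that $H$ is finite over $Z$. We return to the original
integral weights. By Lemma \ref{lem4.1}(c), all degrees of elements of $H$
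lie in the cone
$$\Omega=\{(m,i,j)\in\bZ^3: |i|\leq m,\ |j|\leq m\}.$$
By \eqref{I2.1}, $Z$ contains elements of the four degrees
$(n,\pm n,\pm n)$ for some $n>0$. These span the extremal rays of $\Omega$.
So $\Omega$ is a finitely generated module over the monoid they generate,
and hence so is the set of degrees of $H$. Choose $h_1,\dots,h_r\in H$
whose degrees generate that set.

By Proposition \ref{prop2.2}, the degree of any nonzero $h\in H$ can be
lowered by subtracting an element of some $Zh_i$, and likewise of some
$h_iZ$. Only finitely many elements of $\Omega$ lie below a given one.
Thus $H=\sum Zh_i=\sum h_iZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
If we are in the multiplicative case and both $q$ and $q'$ are roots of
unity, Proposition \ref{prop5.2} gives (III).

Otherwise $H$ or $H^{\rm cop}$ is of standard type, by Proposition
\ref{prop3.1} or Proposition \ref{prop4.3}. Transposing $u$ shows that the
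family of algebras $\mathcal B(E)$ is stable under passing to the opposite
coproduct. So Proposition \ref{prop5.1} shows that $H$ is a standard or
Jordanian quantum $SL_2$ or $PSL_2$. This gives (I) or (II), unless $H$ is
standard with $p$ a root of unity. In that case we replace $\pi$ by the
restriction to the diagonal torus. The new $q$ and $q'$ are roots of unity,
and Proposition \ref{prop5.2} gives (III).

The algebras in (III) are PI, and those in (I) and (II) are not. The
algebras in (I) have a nontrivial torus of characters, and those in (II) do
not. So the three classes are disjoint. The last sentence of the theorem
holds in each class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.2}]
By \nat, the character group of $H$ has positive dimension. So there is a
nontrivial Hopf algebra map $\pi$ from $H$ to $k[t^{\pm1}]$ or to $k[t]$.
Let $X$ be a simple comodule of dimension at least two. It suffices to show
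that $\pi(c)$ is not scalar on $X$. Suppose that it is.

The coefficients of the comodule algebra $\End(X)$ generate a Hopf
subalgebra $H'$ on which $\pi=\epsilon$. Choose $h\in H$ such that
$\sum\pi(h_1)\otimes h_2$ has nonzero degree in $t$. The sum of the spaces
$h^iH'$ is direct, so $\GKdim H'<3$. By hypothesis, $H'$ is pointed.

Let $g$ be a grouplike element that occurs in the socle of $\End(X)$. Then
multiplication by $g$ on one side preserves $C_X$. So $g$ is algebraic, and
$g=1$ because $H$ is a domain. By Schur's lemma the socle is therefore $k$.
Since $\End(X)\neq k$, there is $x\in\End(X)\setminus k$ whose coaction has
the form
$$x\longmapsto x\otimes g+1\otimes y$$
with $g$ grouplike. Let $\lambda$ be an eigenvalue of $x$. Applying the
coaction to the minimal polynomial of $x$ and evaluating on an eigenvector
shows that $\lambda g+y$ is algebraic. Hence it is a scalar, and this
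scalar is $\lambda$ because $\epsilon(y)=0$. The coaction then sends
$x-\lambda$ to $(x-\lambda)\otimes g$. So $x-\lambda$ lies in the socle,
a contradiction.
\end{proof}

The algebras of Theorem \ref{thm0.3} with distinct tori fail \shp\ but still
belong to class (III). This suggests the following.

\begin{question}
Does every affine non-pointed Hopf domain of GK-dimension three belong to
one of the classes (I), (II), (III)?
\end{question}

\end{document}
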